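\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}

\newcommand{\Gk}{\mathcal{G}_{k}(S)}
\newcommand{\ch}{{\rm ch}}


\begin{document}

\title{Geometric $k$-Plane Graphs:\\ Optimal Connectivity on Every Large Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geometric graph is $k$-plane if its edges can be split into $k$ crossing-free layers. For every $k\geq 2$, we determine the largest vertex connectivity that such graphs attain on all sufficiently large point sets in general position: it is $2k+1$. Every set of at least $Ck^{10}$ points, where $C$ is an absolute constant, admits a $(2k+1)$-connected $k$-plane graph, and no set in convex position admits a $(2k+2)$-connected one. The answer was previously known only for one and two layers.
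\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, no three of them collinear. A \emph{geometric graph} on $S$ has vertex set $S$ and straight line edges, and it is \emph{plane} if its edges do not cross. It is \emph{$k$-plane} if it is the union of $k$ plane graphs on $S$, its \emph{layers}. We write $\Gk$ for the family of these graphs. They are the drawings that define geometric thickness~\cite{DEH}.

How much connectivity can $k$ layers guarantee when we have no control over the points? Let $\kappa_k$ be the largest integer such that every sufficiently large set $S$ admits a $\kappa_k$-connected graph in $\Gk$. Polygonizations and sets in convex position show that $\kappa_1=2$. Garc\'{\i}a, Hurtado, Korman, Matos, Saumell, Silveira, Tejel and T\'oth~\cite{BiplaneI,BiplaneII} studied the case of two layers, and proved in~\cite{BiplaneII} that $\kappa_2=5$. They find a convex 14-gon by the Erd\H{o}s--Szekeres theorem and insert the other points by means of edge flips in two triangulations.

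For general $k$, related results come from packing problems. Aichholzer et al.~\cite{AHK} construct edge-disjoint plane spanning graphs with short edges. Biniaz and Garc\'{\i}a~\cite{BG} find $\lfloor n/3\rfloor$ edge-disjoint plane spanning trees on every point set, which yields $k$-edge-connected $k$-plane graphs. Akitaya et al.~\cite{Price} study the connectivity that is attainable under a different restriction, a bound on the number of crossings per edge.

We prove that $\kappa_k=2k+1$ for all $k\geq 2$. Thus convex position is the worst case for every number of layers. The proof uses no Ramsey-type theorem, and the number of points it requires is polynomial in $k$.

Our construction has some familiar ingredients. Radial orders around a centerpoint are used to build edge-disjoint plane graphs in~\cite{AHK,BG}. The underlying abstract graph is close to the $k$-th power of a cycle, the $2k$-connected graph of Harary~\cite{Harary}. Joining a point to a convex hull by its two tangents is the usual incremental step for pointed pseudo-triangulations~\cite{Streinu}. The main work lies in making the layers close up around the center with no loss of connectivity. There is little room for this, since in convex position the average degree is less than $2k+2$.

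\smallskip\noindent{\bf Organization.}
Section~\ref{ssec:convex} gives the upper bound and Section~\ref{ssec:general} gives the construction. Section~\ref{sec:conclusions} lists open problems.

\section{Drawing $k$-Plane Graphs from Scratch}

\subsection{Point Sets in Convex Position}\label{ssec:convex}

The upper bound is the edge count for book embeddings due to Bernhart and Kainen~\cite{BK}.

\begin{lemma}\label{lem:convex}
If $S$ is a set of $n\geq 3$ points in convex position, then every graph in $\Gk$ has a vertex of degree at most $2k+1$. If all its degrees are at least $2k+1$, then $n\geq 6k$.
\end{lemma}
\begin{proof}
There are $n$ hull edges, and each layer has at most $n-3$ other edges. So the degrees sum to at most $(2k+2)n-6k$.
\end{proof}

\subsection{Point Sets in General Position}\label{ssec:general}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every $k\geq 2$ and every set $S$ of $n\geq Ck^{10}$ points in general position, $\Gk$ contains a $(2k+1)$-connected graph.
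\end{theorem}

Together with Lemma~\ref{lem:convex}, this gives the following.

\begin{corollary}
For every $k\geq 2$ we have $\kappa_k=2k+1$. The answer is the same if vertex connectivity is replaced by edge connectivity or by minimum degree.
\end{corollary}

\paragraph{Outline.}
We sort the points around a center, color them cyclically with $k$ colors, and join each point to its $k$ successors in the layer of its color. This gives degree $2k$. One more edge per point goes either to the center, if that is a point of $S$, or along a tangent to the convex hull of some later points.

Two difficulties remain. The number of points need not be a multiple of $k$. Also, tangents exist only within convex sectors, so each layer must be cut into sectors, and the last point of each color before a cut has no new tangent. We deal with both by three local gadgets. Each gadget uses one or two points that can be given many extra edges, and passes this surplus on to their neighbors.

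\paragraph{\large Preliminaries.}
Fix $k\geq 2$, and assume that $C$ is large. A point of $S$ is \emph{deep} if every open halfplane whose boundary passes through it contains at least $k$ points of $S$.

If $S$ has a deep point, let $c$ be such a point. Otherwise, let $c$ be a point on no line spanned by $S$, such that every open halfplane whose closure contains $c$ has at least $n/4$ points of $S$. A small perturbation of a centerpoint will do. (The centerpoint theorem~\cite{Mat} provides a point such that every closed halfplane containing it has at least $n/3$ points of $S$.)

Put $V=S\setminus\{c\}$ and $m=|V|$, and order $V$ cyclically around $c$. The point $j$ positions after $v$ is denoted by $v+j$. The \emph{arc} $[u,v]$ consists of the points from $u$ to $v$, and $[u,v)$ omits $v$. An arc is \emph{narrow} if it subtends an angle less than $\pi$ at $c$. If $c$ is deep, every arc $[v,v+k]$ is narrow. Otherwise every arc with fewer than $n/4$ points is narrow.

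When working in a narrow arc, we apply a projective map that turns the rays from $c$ into upward vertical lines and orders the points from left to right. This map preserves convexity and crossings. The words \emph{above}, \emph{below}, \emph{upper hull} and \emph{lower hull} refer to this picture, so the lower hull faces $c$. A \emph{middle} point of an arc is one that is neither among its first $k$ nor among its last $k$ points.

\begin{lemma}\label{lem:long}
Suppose that $S$ has no deep point. Then the lower hull of a narrow arc has no middle vertex. Hence, if the arc has at least $2k$ points, its lower hull has a \emph{long edge}, which joins one of its first $k$ points to one of its last $k$ points.
\end{lemma}
\begin{proof}
Suppose that $t$ is a middle vertex of the lower hull. Some line $\ell$ through $t$ strictly separates $c$ from the other points of the arc. The line $\ell$ and the ray from $t$ directed away from $c$ bound two open cones, each containing at least $k$ points. An open halfplane with $t$ on its boundary either contains one of these cones, or has $c$ in its closure and contains $n/4\geq k$ points. So $t$ is deep, a contradiction.
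\end{proof}

\paragraph{\large Drawing the layers.}
We will give one of $k$ colors to all but a few points of $V$. Colored points are called \emph{hubs}. For a hub $h$, let $h^+$ be the next hub of the same color. The \emph{leaves} of $h$ are the points of $[h+1,h^+]$. Thus every point of $V$ is a leaf of exactly one hub of each color. Outside the gadgets the coloring is \emph{regular}: all points are hubs, and the colors repeat cyclically with period $k$. All arcs $[h,h^+]$ will be narrow.

A \emph{span} is a narrow arc $[h,b]$ whose endpoints are hubs of the same color, with $b\notin\{h,h^+\}$. For each color we will select a \emph{laminar} family of spans, meaning that any two are nested or share at most an endpoint. The layer of that color consists of the following edges.
\begin{enumerate}\itemsep 0pt
\item[(a)] The \emph{stars}, which join each hub to its leaves.
\item[(b)] The edges of the convex hull of each selected span.
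\item[(c)] For each hub $h$ at which a selected span begins, the two tangents from $h$ to $\ch([h^+,b])$, where $[h,b]$ is the shortest such span.
\item[(d)] If $c\in S$, the edge $hc$ for each hub $h$ that is not interior to a selected span of its color.
\end{enumerate}
An edge may occur in several layers.

\begin{lemma}\label{lem:plane}
Each layer is a plane graph. If a selected span begins at $h$, then (c) joins $h$ to a point after $h^+$.
\end{lemma}
\begin{proof}
Associate with an edge of type (a) its arc $[h,h^+]$, and with an edge of type (b) or (c) its span. Each edge lies in the convex hull of its arc, and these arcs form a laminar family. If two arcs share at most an endpoint, their edges lie in wedges at $c$ with disjoint interiors. Edges of type (d) lie on the boundaries of the maximal wedges and cross nothing.

So let $e,e'$ be edges with arcs $I\supseteq I'$. If $I=I'$ and one of the edges has type (b), let that edge be $e$. If $e$ has type (a), both edges belong to the same star. If $e$ has type (b), it lies on the boundary of a convex set containing $e'$. Suppose that $e$ has type (c), with $I=[h,b]$. As $I$ is the shortest span at $h$, either $e'$ is incident to $h$ or $I'\subseteq[h^+,b]$. Since $e$ meets $\ch([h^+,b])$ only at an endpoint, there is no crossing in either case.

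Finally, $[h^+,b]$ has at least two points, so the two tangents end at distinct points, and one of them is not $h^+$.
\end{proof}

Each edge of types (a)--(c) goes \emph{forward} from the earlier to the later point of its arc. We also count $c$ as a forward neighbor of any point adjacent to it. By Lemma~\ref{lem:plane}, a hub with at least $k$ leaves has $k+1$ forward neighbors if it is joined to $c$ or begins a selected span.

\paragraph{\large Finding points that can take many edges.}
In a narrow arc, a point $x$ before $w$ is a \emph{lower record} of $w$ if all points between them lie above the line $xw$. The record is \emph{safe} if $w+1$ also lies above this line. Upper records are defined symmetrically. Whenever we consider a set of records, they are all lower or all upper. The following facts are immediate, and their upper versions hold as well.
\begin{enumerate}\itemsep 0pt
\item[(R1)] The lower hull of $[h,w]$ enters $w$ from the first lower record of $w$ in $[h,w)$. If this record is safe, the same edge lies on the lower hull of $[h,w+1]$.
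\item[(R2)] A lower record of $w$ that comes after a safe one is safe. A lower record of $w$ that is not safe is a lower record of $w+1$.
\end{enumerate}

Put $K=20k^2$.

\begin{lemma}\label{lem:inherit}
Suppose that $w$ has $2kK$ records in a narrow arc that contains $w+2k$. Then either some point of $[w,w+2k-2]$ has $K$ safe records, or the points of $[w,w+2k-1]$ have $K$ common records.
\end{lemma}
\begin{proof}
If the first alternative fails, then by (R2) each step from a point to its successor loses fewer than $K$ of the records. There are $2k-1$ steps.
\end{proof}

A \emph{lens} is a narrow arc with a middle vertex on its upper hull and a middle vertex on its lower hull that are at least $2k$ positions apart.

\begin{lemma}\label{lem:lens}
There is $M=O(k^9)$ such that every narrow arc with $M$ points either contains a lens as a subarc, or contains a point with $2kK$ records in the arc.
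\end{lemma}
\begin{proof}
Put $D=2kK$ and $N=10k^2D^2$, and let $M=(N+2)k$. Suppose that there is no lens, and that every point has fewer than $D$ lower and fewer than $D$ upper records. Consider the $N+1$ final subarcs of sizes $2k,3k,\dots,M$. Their sets of first $k$ points are pairwise disjoint.

Call an upper or lower hull \emph{simple} if its middle vertices, if any, lie within $4k$ consecutive positions. Each of our subarcs has a simple hull. Indeed, if both its hulls have middle vertices, then every upper one is fewer than $2k$ positions from every lower one.

On a simple lower hull, let $x$ be the last vertex among the first $k$ points, and let $z$ be the last vertex before the last $k$ points. Then $z$ is a lower record of one of the last $k$ points, which leaves fewer than $kD$ possibilities for $z$. Either $x=z$, or $x$ is a lower record of one of the $4k$ points of $[z-4k+1,z]$. So there are fewer than $5k^2D^2$ possibilities for $x$. Different subarcs give different points $x$, and the same count applies to upper hulls. Hence there are fewer than $N$ subarcs, a contradiction.
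\end{proof}

\paragraph{\large The gadgets.}
Each gadget is placed in its own narrow arc, called a \emph{block}. The gadget and the records it uses stay at least $10k$ positions away from the ends of the block. Each gadget \emph{delays} the cyclic sequence of colors by one position. Therefore the coloring closes up around $c$ whenever
\begin{equation}\label{eq:mod}
\text{the number of gadgets is congruent to $m$ modulo $k$.}
\end{equation}
For the first two gadgets we also name some \emph{rich} points, one \emph{spared} color, and one \emph{cut} hub of every other color. Cut hubs will be used only when $S$ has no deep point.

\paragraph{Gadget 1: Skipping a point.}
Let $s$ have $K$ safe records. We leave $s$ uncolored and continue the regular coloring after it. Each of the $k$ hubs preceding $s$ then has $k+1$ leaves.

Let $\alpha$ be the color of $s+1$, and let $h_1$ be the first hub of color $\alpha$ at or after the earliest of the $K$ records. Select the span $[h,s+1]$ for every hub $h$ of color $\alpha$ in $[h_1,s)$ except the last one.

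Call such a hub $h$ \emph{useful} if $[h,h^+)$ contains one of the records that are more than $5k^2$ positions before $s$. There are at least $15k^2$ such records, and fewer than $k$ of them precede $h_1$. So at least $14k$ hubs are useful. By (R1) and (R2), for each useful hub $h$ the hull of $[h,s+1]$ joins $s$ to the first record in $[h,h^+)$.

The point $s$ is rich. The spared color is that of $s-1$, which differs from $\alpha$. For every other color, the first hub after $s$ is a cut hub.

\paragraph{Gadget 2: Exchanging two colors.}
Write $v_j=v_0+j$, and suppose that $v_1$ and $v_k$ have $K$ common records. Start from the regular coloring, in which $v_0$ has color $\alpha$ and $v_1$ has color $\beta$. Exchange the colors of these two points, give color $\alpha$ to both $v_k$ and $v_{k+1}$, and continue regularly from $v_{k+1}$. Putting $y=v_{1-k}$, the successive hubs are
\[
\begin{array}{ll}
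v_{-k}\to v_1\to v_k\to v_{k+1} & \text{in color }\alpha,\\
y\to v_0\to v_{k+2} & \text{in color }\beta,\\
v_j\to v_{j+k+1}\quad(2\leq j\leq k-1) & \text{in the other colors.}
\end{array}
\]
The hubs with fewer than $k$ leaves are $v_1$, $v_k$ and $y$, and $y$ has $k-1$ leaves. The hubs $v_{-k}$, $v_0$ and $v_2,\dots,v_{k-1}$ have at least $k+1$ leaves.

Define $h_1$ and the useful hubs of color $\alpha$ as in Gadget~1, with $v_1$ in place of $s$. For the hubs $h$ of color $\alpha$ from $h_1$ up to the $7k$-th useful one, select $[h,v_k]$. For the later hubs of color $\alpha$ that precede $v_{-k}$, select $[h,v_1]$. These spans are nested. By (R1), each of $v_1$ and $v_k$ is joined to at least $7k$ points that lie more than $5k^2$ positions before it.

In color $\beta$ select the span $[y,v_{k+2}]$. It gives $y$ a $k$-th forward neighbor, in $[v_1,v_{k+2}]$. One more forward neighbor of $y$ will be supplied in the global construction.

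The points $v_1$ and $v_k$ are rich, and $\beta$ is spared. The cut hubs are $v_k$ and the hubs $v_j^+$ for $2\leq j\leq k-1$.

\paragraph{Gadget 3: Reordering a lens.}
This gadget is used only when $c\in S$, and its block contains no selected span. Let $z$ and $s$, in this order, be middle vertices of an arc $I$, one on the upper hull and one on the lower hull. We describe the case in which $z$ is on the upper hull. In the other case, interchange ``above'' and ``below''.

The points of $I$ before $z$ lie below the line $zs$, and those after $s$ lie above it. Among the points between $z$ and $s$, let $P$ be the set of those below the line and $Q$ the set of those above it. The gadget requires $|Q|\geq k$. We replace the order on $[z,s]$ by
\[
P,\ s,\ z,\ Q.
\]
Here $P$ is sorted around $z$ from the vertical direction toward $s$, and $Q$ is sorted around $s$ from $z$ toward the vertical direction. From now on, positions, leaves and forward edges refer to the new order.

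Leave $s$ uncolored and color the other points regularly. Draw all stars. Edges of type (d) are drawn only for hubs outside $P\cup\{z\}\cup Q$. In addition, join each hub of $P$ to $z$, and each hub of $\{z\}\cup Q$ to $s$, in the layer of that hub. Finally, in any layer, join $c$ to whichever of $z$ and $s$ is on the lower hull.

\begin{lemma}\label{lem:gadget3}
Gadget~3 creates no crossing within a layer. The point $s$ and all points of $P$ have at least $k+1$ forward neighbors.
\end{lemma}
\begin{proof}
For a hub $v\in I$, let $\ell_v$ be the line $vz$ if $v\in P$, the line $vs$ if $v\in\{z\}\cup Q$, and the vertical line through $v$ otherwise. Since $z$ and $s$ are hull vertices, $\ell_v$ weakly separates the points of $I$ that precede $v$ in the new order from those that follow it. So each star of the color of $v$ that is contained in $I$ lies on one closed side of $\ell_v$. It follows that these stars cross neither each other nor the additional edge of $v$, which lies on $\ell_v$. Two additional edges either share an endpoint or lie on opposite closed sides of the line $zs$.

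Because $z$ and $s$ are middle points, a star that is not contained in $I$ has no vertex among the reordered points. Such stars, and the edges of type (d), avoid the vertical strip between $z$ and $s$ and are separated from the other stars by vertical lines as before. All edges in that strip lie in $\ch(I)$, except for the new edge to $c$, which runs below $\ch(I)$.

The point $s$ is joined to $z$ and to all of $Q$. Each of the $k$ hubs preceding $s$ has $k+1$ leaves. Every other point of $P$ has $k$ leaves and the further forward neighbor $z$.
\end{proof}

\paragraph{\large Closing the layers.}
We now assemble a graph $G\in\Gk$ with the following property. We call the points of $\{z\}\cup Q$ in a copy of Gadget~3 \emph{attached} to its point $s$.

\begin{property}\label{pro:all}\mbox{}
\begin{enumerate}\itemsep 0pt
\item[\rm(i)] Every hub has at most $k+2$ leaves. Every edge within $V$ advances by at most $m/4$ positions. If $c\in S$, then $c$ is adjacent to all but at most $m/10$ points of $V$.
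\item[\rm(ii)] Every point of $V$ is rich, is attached, or has at least $k+1$ forward neighbors.
\item[\rm(iii)] Every rich point $a$ has at least $7k$ neighbors more than $5k^2$ positions before it, within its block.
\item[\rm(iv)] Let $a$ be rich, and let $h$ be a hub of the color spared by its gadget, more than $3k$ and at most $5k^2$ positions before $a$. If $c\in S$, then $h$ is adjacent to $c$. Otherwise some point of $[h,h^+)$ has a forward neighbor more than $2k+1$ positions after $a$.
\end{enumerate}
\end{property}

\begin{lemma}\label{lem:close}
If $n\geq Ck^{10}$, the coloring, gadgets and spans can be chosen so that $G$ is $k$-plane and satisfies Property~\ref{pro:all}.
\end{lemma}
\begin{proof}
Part (iii) was checked with the gadgets. For the rest we distinguish two cases.

\paragraph{Case~1: $c$ is a deep point of $S$.}
Take $2k+1$ disjoint arcs with $M+40k$ points each. Together they have at most $m/10$ points, and all but at most one of them are narrow. Take $2k$ narrow ones as blocks, and apply Lemma~\ref{lem:lens} to the central $M$ points of each.

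A block with no lens has room for Gadget~1 or Gadget~2 by Lemmas~\ref{lem:lens} and~\ref{lem:inherit}. This is true for either orientation of the cyclic order. In a lens, the two middle vertices have at least $2k-1$ points between them, so $|P|\geq k$ or $|Q|\geq k$. Reversing the orientation interchanges $P$ and $Q$. Thus each block has room for a gadget in at least one orientation, and we fix an orientation that serves at least $k$ blocks.

Install as many gadgets as~\eqref{eq:mod} requires, which is at most $k-1$. Select only the spans of the gadgets. The layers are plane by Lemmas~\ref{lem:plane} and~\ref{lem:gadget3}. Parts (i) and (iv) follow from rule~(d).

For part (ii), a hub interior to a selected span of its color begins a span itself, has at least $k+1$ leaves, or is rich. The hub $y$ of Gadget~2 is adjacent to $c$, which is its $(k+1)$-st forward neighbor. The reordered points of Gadget~3 are attached or are covered by Lemma~\ref{lem:gadget3}. Every remaining point is rich, or has at least $k$ leaves and is adjacent to $c$.

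\paragraph{Case~2: $S$ has no deep point.}
We first show that every narrow arc with $C'k^4$ points, for a suitable constant $C'$, is a block with room for Gadget~1 or Gadget~2.

Take a subarc of $8k$ points that ends $20k$ positions before the end of the block. Let $y$ be the first endpoint of its long edge, and put $v_1=y+k$. Let $w$ be the second endpoint of the long edge of $[v_1-4k,v_1]$, so that $w\in[v_1-k+1,v_1]$.

Consider any point $i$ of the block before $v_1-4k$. Among the last $k$ points of $[i,w]$, only $w$ is on the lower hull, because this already holds for $[v_1-4k,w]$. So the long edge of $[i,w]$ ends at $w$, and $w$ has a lower record in $[i,i+k)$. Hence $w$ has $2kK$ lower records away from the ends of the block. Lemma~\ref{lem:inherit} now provides Gadget~1, or else Gadget~2 at our chosen $v_1$, with our chosen $y$. The location of the gadget does not depend on the coloring.

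Divide $V$ into ten arcs of nearly equal size, and put three blocks in each. In each arc use the gadgets of the first and third blocks. If they would spare the same color, use the gadget of the second block too. Its delay changes the color spared by the third gadget. Thus each of the ten arcs contains a cut hub of every color. After the last triple place $k-1$ further blocks, and use as many of their gadgets as~\eqref{eq:mod} requires.

For a hub $h$, let $b(h)$ be the first cut hub of its color after $h$. Besides the spans of the gadgets, select $[h,b(h)]$ whenever $b(h)\neq h^+$ and $h$ is not interior to a gadget span of its color. These arcs have fewer than $n/4$ points, so they are narrow and part (i) holds. No cut hub is interior to a gadget span of its color, so the family is laminar. The layers are plane by Lemma~\ref{lem:plane}.

We check part (ii). A hub at which no selected span begins either immediately precedes a cut hub in its color, or is $v_{-k}$ or $v_0$ in a copy of Gadget~2. In each case it is rich or has at least $k+1$ leaves. By Lemma~\ref{lem:plane}, it remains to consider the hub $y$ of Gadget~2. Its color is spared, so $b(y)$ lies in a later block. By the choice of $y$, the lower hull of $[y,b(y)]$ leaves $y$ along an edge that advances by at least $6k$ positions. This edge ends after $v_{k+2}$ and gives $y$ its $(k+1)$-st forward neighbor.

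For part (iv), the span $[h,b(h)]$ is selected and ends in a later block. Its long edge is the required edge.
\end{proof}

\paragraph{\large Proof of Theorem~\ref{thm:main}.}

\begin{proof}
Let $G$ be the graph of Lemma~\ref{lem:close}. Suppose that $G-X$ is disconnected for some set $X$ of at most $2k$ vertices.

Choose a color with the fewest hubs in $X$. It has at most two. For each such hub $x$, call $[x,x^+)$ a \emph{gap}; a gap has at most $k+2$ points. The points of $V$ outside the gaps form at most two arcs. Within each arc, the hubs of the chosen color form a path in $G-X$, and every other point is a leaf of one of them. So the points of each arc that are not in $X$ lie in a single component of $G-X$.

Let $L$ be the longer arc and $J$ the other one, which may be empty. Then $|L|\geq m/2-k-2$. Let $A$ be a component of $G-X$ disjoint from $L$. If $c\in S$, then $c$ has more than $2k$ neighbors in $L$, so $c\notin A$. Hence $A$ lies in the arc complementary to $L$, and has a first point $a_0$ and a last point $a$.

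Let $X^-$ be the set of the $k$ hubs, one of each color, that have $a_0$ as a leaf. Then $X^-\subseteq X$. Every forward neighbor of $a$ also lies in $X$. It is not in $X^-$, by Property~\ref{pro:all}(i) and the size of $L$. Therefore $a$ has at most $k$ forward neighbors, and by Property~\ref{pro:all}(ii) it is attached or rich.

\paragraph{Case~1: $a$ is attached to a point $s$.}
The set $X^-$ and the $k$ leaves of $a$ already give $2k$ vertices of $X$. We find one more. Let $z$ be the other distinguished vertex of the gadget, which immediately follows $s$.

If $s\notin A$, then $s\in X$. This vertex is new, since it precedes $a$ and is not a hub. If $s\in A$ and $z\notin A$, then $z\in X$. This vertex is new, since it lies between $a_0$ and $a$. If both $s$ and $z$ are in $A$, then $c\in X$, because one of them is adjacent to $c$. In every case $|X|>2k$, a contradiction.

\paragraph{Case~2: $a$ is rich.}
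The set $X$ and the gaps together have at most $4k+4<7k$ points. By Property~\ref{pro:all}(iii), some point of $A\cap J$ lies more than $5k^2$ positions before $a$. Thus $J\setminus X\subseteq A$, and $J$ contains all points from $5k^2$ to $k+2$ positions before $a$.

Since $J$ is nonempty, the chosen color has two hubs in $X$. By the choice of this color, $X$ consists of exactly two hubs of each color. In particular, $c\notin X$.

At least $5k-3>2k$ hubs $h$ are as in Property~\ref{pro:all}(iv), and their arcs $[h,h^+)$ are disjoint and contained in $J$. One of these arcs avoids $X$, and so lies in $A$. If $c\in S$, this implies $c\in A$, a contradiction.

Otherwise some point of $A$ has a forward neighbor $u$ more than $2k+1$ positions after $a$. Then $u\in X\setminus X^-$. The two hubs of the color of $u$ that lie in $X$ are therefore $u$ and a hub $x\in X^-$. The argument at the start of the proof, applied to this color, shows that $[x^+,u)\setminus X$ lies in a single component of $G-X$.

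This set meets $A$, because $|A|\geq 5k^2-3k-2>k+2$ and all points of $A$ lie between $x$ and $u$. It also contains one of the $2k+1$ points following $a$. To see this, note that $x^+$ is at most $k+1$ positions after $a_0$ and so precedes $a$, while these $2k+1$ points cannot all be in $X$. None of them belongs to $A$. This final contradiction shows that $G$ is $(2k+1)$-connected.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The guaranteed connectivity of $k$-plane graphs is now known for every $k$: it is $2$ for $k=1$ and $2k+1$ for $k\geq 2$. The proof is constructive. It needs only a centerpoint, radial orders and convex hulls of arcs, so the graph and its layers can be computed in polynomial time.

We have not determined how many points are needed. Lemma~\ref{lem:convex} shows that $6k$ are necessary, while Theorem~\ref{thm:main} uses $O(k^{10})$. For sets with no deep point, the proof needs only $O(k^5)$. We made no attempt to optimize these bounds. Are $O(k)$ points always enough?

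The augmentation problem of~\cite{BiplaneII} also extends to more layers. By Theorem~\ref{thm:main}, adding $k\geq 2$ plane layers to any sufficiently large plane graph can make it $(2k+1)$-connected. For a fan on points in convex position the result is at most $(2k+2)$-connected, as one sees by deleting the center of the fan and applying Lemma~\ref{lem:convex}. Can every sufficiently large triangulation be made $(2k+2)$-connected in this way?

\begin{thebibliography}{10}

\bibitem{AHK}
O.~Aichholzer, T.~Hackl, M.~Korman, A.~Pilz, G.~Rote, A.~van Renssen, M.~Roeloffzen and B.~Vogtenhuber.
Packing short plane spanning graphs in complete geometric graphs. arXiv:1703.05863.

\bibitem{Price}
H.~A. Akitaya, J.~Dallant, E.~D. Demaine, M.~Kaufmann, L.~Kleist, F.~Stock, C.~D. T\'oth and T.~Ueckerdt.
The price of connectivity augmentation on planar graphs. arXiv:2509.01096.

\bibitem{BK}
F.~Bernhart and P.~C. Kainen.
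The book thickness of a graph. \emph{J. Combin. Theory Ser. B} 27 (1979), 320--331.

\bibitem{BG}
A.~Biniaz and A.~Garc\'{\i}a.
Packing plane spanning trees into a point set. \emph{Comput. Geom.} 90 (2020).

\bibitem{DEH}
M.~B. Dillencourt, D.~Eppstein and D.~S. Hirschberg.
Geometric thickness of complete graphs. \emph{J. Graph Algorithms Appl.} 4(3) (2000), 5--17.

\bibitem{BiplaneI}
A.~Garc\'{\i}a, F.~Hurtado, M.~Korman, I.~Matos, M.~Saumell, R.~I. Silveira, J.~Tejel and C.~D. T\'oth.
Geometric biplane graphs I: Maximal graphs. \emph{Graphs Combin.} 31 (2015). arXiv:1702.01275.

\bibitem{BiplaneII}
A.~Garc\'{\i}a, F.~Hurtado, M.~Korman, I.~Matos, M.~Saumell, R.~I. Silveira, J.~Tejel and C.~D. T\'oth.
Geometric biplane graphs II: Graph augmentation. \emph{Graphs Combin.} 31 (2015). arXiv:1702.01277.

\bibitem{Harary}
F.~Harary.
The maximum connectivity of a graph. \emph{Proc. Nat. Acad. Sci. USA} 48 (1962), 1142--1146.

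\bibitem{Mat}
J.~Matou\v{s}ek.
\emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{Streinu}
I.~Streinu.
Pseudo-triangulations, rigidity and motion planning. \emph{Discrete Comput. Geom.} 34 (2005), 587--635.

\end{thebibliography}

\end{document}
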